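\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introodd}{Theorem \ref{thm:odd}}
\newtheorem*{introadd}{Theorem \ref{thm:additive}}
\newtheorem*{introeven}{Theorem \ref{thm:even}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\F{\mathbb F}\def\HH{\mathbb H}\def\CP{\C P}\def\Rt{\widetilde{\R}}
\def\OO{\mathcal O}\def\ba{b_{\mathrm{anti}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

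\title[The 10/8 inequality and rational cuspidal curves]{The 10/8 inequality, branched covers and rational cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Borodzik and Hom proved that $V_0$ is additive on the links of a rational cuspidal plane curve of odd degree with two cusps. We show that additivity holds for every rational cuspidal curve of odd degree except the quintic with four cusps. Using real Seiberg--Witten theory we find a counterpart in every even degree and for any number of cusps. It is an exact identity when the degree is $2$ modulo $4$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
An irreducible curve $C\subset\CP^2$ is \emph{rational cuspidal} if its normalization map is a bijection from $\CP^1$. The links $K_1,\ldots,K_n$ of its singular points are then knots, and one would like to know which collections of knots occur in a given degree $h$. By means of the minimal model program, Koras and Palka \cite{KP} proved that $n\le4$, with equality for a single curve, of degree $5$.

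Low-dimensional topology gives restrictions of a different kind, which also apply to the symplectic curves of \cite{GS,GK}. Borodzik and Livingston \cite{BL} established the semigroup distribution property. For odd $h$ it includes the equality
\begin{equation}\label{eq:BL}
V_0(K_1\#\ldots\#K_n)=\frac{h^2-1}{8},
\end{equation}
where $V_0$ is Rasmussen's invariant from knot Floer homology. Bodn\'ar and N\'emethi \cite{BodN} showed that this property depends only on the multiplicities of the infinitely near points, and not on how they are shared among the cusps.

Borodzik and Hom \cite{BH} used involutive Heegaard Floer homology to get past this limitation. They proved that for odd $h$ the two involutive refinements of $V_0$ agree on $K_1\#\ldots\#K_n$. For $n=2$ they deduced that $V_0(K_1\#K_2)=V_0(K_1)+V_0(K_2)$. They also showed that additivity fails for four cusps and in even degree. The aim of this article is to treat any number of cusps and any degree.

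\subsection{Main results}
Our arguments are smooth. They apply to \emph{cuspidal spheres}, that is, spheres in $\CP^2$ that are smoothly embedded except for $n\ge1$ cones on algebraic knots. For an algebraic knot, $V_0$ is the number of elements of the semigroup that are smaller than the $\delta$--invariant.

\begin{introodd}
Let $C$ be a cuspidal sphere of odd degree $h$ with links $K_1,\ldots,K_n$. Then $\sum_iV_0(K_i)-\frac{h^2-1}8$ is an even integer between $0$ and $\max(0,n-2)$.
\end{introodd}

For $n=2$ this gives a new proof of the additivity theorem of \cite{BH}. Combined with \cite{KP}, it decides exactly when additivity holds for algebraic curves of odd degree.

\begin{introadd}
Let $C$ be a rational cuspidal curve of odd degree $h$. Then
\[V_0(K_1)+\ldots+V_0(K_n)=V_0(K_1\#\ldots\#K_n)=\frac{h^2-1}8,\]
unless $C$ is the quintic with four cusps, for which the first equality fails.
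\end{introadd}

Corollary~\ref{cor:stretch} uses this to sharpen the results of \cite{BH} on odd knots and their stretch.

In even degree $V_0$ has to be replaced by other local invariants. For $0\le t\le1$ set
\begin{equation}\label{eq:Ntorus}
N_t(T(p,q))=\#\Big\{(i,j)\colon i,j\text{ odd and positive},\ \frac ip+\frac jq<t\Big\}.
\end{equation}
A cabling formula extends $N_t$ to all algebraic knots (Definition~\ref{def:N}), and $N_1=V_0$.

\begin{introeven}
Let $C$ be a cuspidal sphere of degree $h=rm$, where $r\ge2$ is a power of $2$ and $m$ is odd. Then
\[\Bigg|\sum_{\substack{0<a<r\\ a\text{ odd}}}\bigg(\sum_{i=1}^nN_{a/r}(K_i)-\frac{a^2m^2-1}8\bigg)\Bigg|\le\frac r2-1.\]
In particular, if $h\equiv2\bmod4$, then $N_{1/2}(K_1)+\ldots+N_{1/2}(K_n)=\frac{h^2-4}{32}$.
\end{introeven}

\begin{remark}
The bound does not depend on $n$. For $r=4$ it is attained by the quartic with three cusps, so it cannot be improved to an identity. We do not know whether it is optimal for $r\ge8$.
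\end{remark}

\begin{example}\label{ex:intro}
There is no cuspidal sphere of degree $10$ with links $T(4,21)$ and $T(4,5)$, and none of degree $9$ with links $T(5,9)$, $T(4,5)$ and $T(4,5)$.
\end{example}

Both configurations pass the genus formula, the semigroup distribution property and the spectrum inequalities of \cite{FLMN}. In Section~\ref{sec:examples} we exclude infinitely many such configurations for every $r\ge2$.

\subsection{Outline of the proof}
In odd degree we blow up $\CP^2$. In even degree we resolve the $r$--fold cyclic cover branched along $C$. In both cases we find a characteristic class represented by disjoint spheres. We enlarge this set of spheres to a union of resolution graphs of rational surface singularities and remove a neighborhood. The remaining manifold $Z$ is spin, and its boundary consists of L--spaces whose correction terms are known from Stipsicz \cite{Sti}. The quantities in our theorems are, up to a factor, the index of the Dirac operator on $Z$.

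The graphs can be chosen so large that little homology survives. In odd degree $b^+(Z)=1$ and $b^-(Z)=n-1$, and we apply Furuta's inequality \cite{Fur} in the relative setting of Manolescu \cite{Man2}. In even degree $b_2(Z)$ may be large, but the $(-1)$--eigenspace of the covering involution has dimension $r/2$. Only this eigenspace enters the real version of the inequality, which is due to Kato \cite{Kat} and to Konno, Miyazawa and Taniguchi \cite{KMT1,KMT2}.

Several of these ideas have precedents. The 10/8 inequality was applied to plumbed manifolds in \cite{FFU,Sav}. It was combined with $2^k$--fold covers by Bryan \cite{Bry} and, in the real setting, by Kang, Park and Taniguchi \cite{KPT}. Golla and K\"utle \cite{GK} obstruct cuspidal spheres by the Betti numbers of branched covers. Our index computation follows Esnault's treatment of cyclic covers \cite{Es}.

We write $\F=\Z/2\Z$. L--spaces are taken with coefficients in $\F$.

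\section{Spin manifolds with L--space boundary}
\subsection{Seiberg--Witten Floer spectra}
Let $\Rt$ and $\HH$ be the sign and the standard representations of $\mathrm{Pin}(2)$. Let $\C$ be the representation of $\Z_4=\langle j\rangle\subset\mathrm{Pin}(2)$ on which $j$ acts by $\sqrt{-1}$, so that $\HH$ restricts to $\C^2$. An involution of a spin manifold is \emph{odd} if it preserves the orientation and the spin structure, and its fixed set is non-empty of pure codimension $2$. Its lifts to the spin structure then have order $4$. For a $4$--manifold with an involution, $\ba^\pm$ denote the positive and negative indices of the intersection form on the $(-1)$--eigenspace of $H_2(\,\cdot\,;\R)$.

Let $M$ be a spin rational homology sphere with correction term $d(M)$. Manolescu's spectrum $\mathit{SWF}(M)$ \cite{Man1,Man2} is the formal desuspension of a Conley index $P$ by $\Rt^s\oplus\HH^\nu$, for some $s\in\Z_{\ge0}$ and $\nu\in\Q$. Here $P$ is a finite pointed $\mathrm{Pin}(2)$--complex, and the fixed set of $j^2=-1$ is equivalent to $(\Rt^s)^+$. We use three known facts.

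\begin{itemize}
\item[(F1)] If $M$ is an L--space, then $P$ is an $\F$--homology sphere of dimension $s+4\nu+d(M)$. This follows from \cite{LM} and the graded isomorphism of monopole and Heegaard Floer homology recalled there.
\item[(F2)] (\cite{Man1,Man2,Kha}) A connected spin cobordism $W$ from $M$ to $S^3$ with $b_1(W)=0$ gives a $\mathrm{Pin}(2)$--map
\[(\Rt^a\oplus\HH^c)^+\wedge P\to(\Rt^{a+s+b^+(W)}\oplus\HH^{c'})^+,\qquad c'=c+\nu+\sigma(W)/16,\]
which is a homotopy equivalence on the fixed sets of $j$.
\item[(F3)] (\cite{KMT1,KMT2}) An odd involution of $M$ gives an involution $I$ of $P$, which commutes with $j$ and satisfies $Iz=\bar zI$ for $z\in S^1$. The fixed set of $j^2$ in $P^I$ is equivalent to $(\Rt^{s'})^+$ for some $s'$. Suppose the involution extends to an odd involution of $W$ that is standard on $S^3$. Then there is a $\Z_4$--map
\[(\Rt^a\oplus\C^c)^+\wedge P^I\to(\Rt^{a+s'+\ba^+(W)}\oplus\C^{c'})^+,\qquad c'=c+\nu+\sigma(W)/16,\]
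which is a homotopy equivalence on the fixed sets of $j$.
\end{itemize}

The use of Borel's formula in the next lemma is due to Jo \cite{Jo1}; compare also \cite[Corollary 1.2]{Jo2}.

\begin{lemma}\label{lem:smith}
If $M$ is an L--space with an odd involution, then $P^I$ is an $\F$--homology sphere of dimension $s'+2\nu+d(M)/2$.
\end{lemma}
\begin{proof}
By (F1) and Smith theory, the fixed set of each subgroup $H$ of $A=\{\pm1,\pm I\}$ is an $\F$--homology sphere, say of dimension $n(H)$. Borel's formula \cite[Chapter XIII]{Bor} states that $n(1)-n(A)=\sum_H(n(H)-n(A))$, where $H$ runs over the three subgroups of order $2$. We have $n(A)=s'$ and $n(\{\pm1\})=s$. The involutions $I$ and $-I$ are conjugate by an element of $S^1$. Hence $4\nu+d(M)=2(n(\langle I\rangle)-s')$.
\end{proof}

\subsection{The inequalities}
Let $Z$ be a compact connected smooth spin $4$--manifold with $b_1(Z)=0$, all of whose boundary components are L--spaces. Let $d(\partial Z)$ be the sum of their correction terms, and set
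\[\ind(Z)=-\frac{\sigma(Z)}{16}-\frac{d(\partial Z)}4.\]
Reversing the orientation changes the sign of $\ind(Z)$. We need the 10/8 inequalities in the following form.

\begin{theorem}\label{thm:108}
Suppose $\ind(Z)$ is a positive integer.
\begin{itemize}
\item[(a)] We have $b^+(Z)\ge2\ind(Z)+1$.
\item[(b)] Suppose $Z$ has an odd involution $\tau$ with a fixed point on every $\tau$--invariant boundary component. Then $\ba^+(Z)\ge\ind(Z)+1$.
\end{itemize}
\end{theorem}
The summand $1$ and the disconnected boundary both matter in our applications, so we give a proof in Section~\ref{sec:proof108}.

\subsection{Rational plumbings}
A negative definite plumbing tree of spheres is \emph{rational} if it is a resolution graph of a rational surface singularity or of a smooth point. We identify a plumbing graph with its set of spheres. Rationality is detected by Laufer's criterion \cite{Lau}. Start with a cycle $D$ consisting of one sphere. As long as some sphere $E$ has $D\cdot E>0$, replace $D$ by $D+E$. Whatever choices are made, the tree is rational if and only if $D\cdot E=1$ at every step. Connected subgraphs of rational trees are rational.

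\begin{lemma}\label{lem:glue}
Glue finitely many rational trees along one vertex of each, and call the common vertex $F$. If $F$ is given a sufficiently negative weight, the resulting tree is rational.
\end{lemma}
\begin{proof}
In the $i$--th tree run Laufer's algorithm from $F$, without ever adding $F$ again. It stops at a cycle $F+D_i$ meeting all other spheres non-positively. Each step has intersection number $1$ and does not involve the weight of $F$. Performing all these steps in the glued tree gives $D=F+\sum D_i$. If $F^2\ll0$, then $D\cdot F<0$. Hence the glued tree is negative definite and the algorithm ends at $D$.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $Y$ be a closed connected oriented smooth $4$--manifold with $H_1(Y;\F)=0$. Let $G\subset Y$ be a disjoint union of rational trees, and let $w$ be a set of spheres of $G$ whose sum is characteristic in $Y$. Then the spheres of $w$ are disjoint. The complement $Z$ of a regular neighborhood of $G$ has a spin structure determined by $w$, has $b_1=0$ and is bounded by L--spaces. Moreover
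\[\ind(Z)=\frac{w^2-\sigma(Y)}{16}\in\Z.\]
\end{proposition}
\begin{proof}
As $w$ is characteristic, each sphere of $w$ meets an even number of the others. A forest whose valences are all even has no edges, so the spheres are disjoint. Tubing them together, we get $w^2\equiv\sigma(Y)\bmod16$ from the Kervaire--Milnor theorem \cite{KM}.

Since $H^1(Y;\F)=0$, there is exactly one spin structure on $Y\setminus w$ that extends over no sphere of $w$. We restrict it to $Z$. Boundaries of rational plumbings are L--spaces \cite{Nem}; in particular $b_1(Z)=0$. By \cite[Theorem 1.4]{Sti}, the boundary of a rational tree $G'$, with the spin structure given by a characteristic set $w'$, has correction term $\frac14(w'^2+\#G')$. Thus $d(\partial Z)=-\frac14(w^2+\#G)$, while $\sigma(Z)=\sigma(Y)+\#G$.
\end{proof}

\section{Algebraic knots and their lattice counts}
\subsection{Cables and semigroups}\label{sec:cables}
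We refer to \cite{EN,Wa} for the facts in this subsection. An algebraic knot $K$ is the link of a plane branch $\{f=0\}$. We write $S(K)$ for its semigroup and $\delta(K)$ for its genus. An integer $x$ lies in $S(K)$ if and only if $2\delta(K)-1-x$ does not. A non-trivial algebraic knot is a cable $J_{p,q}$ with $q>p\ge2$, where $J$ is algebraic or trivial. If $J$ is a non-trivial $(p',q')$--cable, then $q/p>p'q'>2\delta(J)$. Moreover
\begin{equation}\label{eq:semigroup}
S(K)=\bigsqcup_{i=0}^{p-1}\big(pS(J)+iq\big),\qquad\delta(K)=p\,\delta(J)+\tfrac12(p-1)(q-1).
\end{equation}

\subsection{The invariants $N_t$}
\begin{definition}\label{def:N}
Extend \eqref{eq:Ntorus} to an even function of $t\in\R$ with period $2$. Set $N_t=0$ for the unknot, and for an algebraic knot $J_{p,q}$ set
\[N_t(J_{p,q})=N_t(T(p,q))+N_{pt}(J).\]
\end{definition}

\begin{lemma}\label{lem:dyadic}
The function $N_t(K)$ is constant near every dyadic rational $t$.
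\end{lemma}
\begin{proof}
By induction it suffices to treat $T(p,q)$. Up to sign and translation by $2\Z$, the jumps occur at numbers $i/p+j/q$ with $0<i<p$ and $0<j<q$. One of $p,q$ is odd, say $q$. The reduced denominator of such a number has the odd factor $q/\gcd(q,j)>1$.
\end{proof}

Recall from \cite{BL,BH} that $V_0(K)=\#S(K)\cap[0,\delta(K))$. The recursion for $V_0$ in the next proof is a case of Wu's cabling formula \cite{Wu}.

\begin{lemma}\label{lem:V0}
For every algebraic knot, $N_1(K)=V_0(K)$.
\end{lemma}
\begin{proof}
For $T(p,q)$ the inequality $\frac{2i+1}p+\frac{2j+1}q<1$ is equivalent to $iq+jp<\delta$, and the claim follows. For $K=J_{p,q}$ let $R_J(x)$ be the number of elements of $S(J)$ below $\delta(J)-\frac12+x$. By \eqref{eq:semigroup},
\[V_0(K)=\sum_{i=0}^{p-1}R_J\Big(\frac{q(p-1-2i)}{2p}\Big).\]
If $|x|\ge\delta(J)$, then $R_J(x)=\max(0,\lceil x-\frac12\rceil)$, which is the value for the unknot. This applies to every non-zero argument in the sum. The argument $0$ occurs exactly when $p$ is odd, and it contributes $V_0(J)$. So $V_0(K)-V_0(T(p,q))$ equals $V_0(J)$ for odd $p$ and $0$ for even $p$. By induction this is $N_p(J)$.
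\end{proof}

\subsection{Computing $N_t$ from a resolution}
By a \emph{resolution} $\pi$ of a branch we mean a non-empty sequence of blow-ups of its successive infinitely near points, continued at least until the total transform has normal crossings. Let $E_v$ be the exceptional curves and $|\pi|$ their number. Let $f_v$ and $k_v$ be the orders of $f$ and of $dx\wedge dy$ along $E_v$. The strict transform meets only the last curve $E$. If $\mu_1,\mu_2,\ldots$ are the multiplicities of the branch at the centers, then
\begin{equation}\label{eq:parity}
f_E=\sum\mu_i^2\equiv\sum\mu_i=k_E\pmod2.
\end{equation}
For $t\in\R$ let $\xi_v(t)$ be the integer in $(tf_v-1,tf_v+1]$ with the parity of $k_v$. Set
\[\xi(t)=\sum_v\xi_v(t)E_v,\qquad n_t(\pi)=-\frac{\xi(t)^2+|\pi|}8.\]

\begin{theorem}\label{thm:resolution}
If $t\in[-1,1)$ is a dyadic rational, then $n_t(\pi)=N_t(K)$ for every resolution $\pi$.
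\end{theorem}
We prove this in Section~\ref{sec:proofres}.

\section{Rational cuspidal curves}
\subsection{Cuspidal spheres and their defect}
Let $C$ be a cuspidal sphere with links $K_1,\ldots,K_n$. Its \emph{degree} $h>0$ is given by $[C]=hH$, where $H$ is the class of a line. We identify a ball $B_i$ around the $i$--th singular point with a Milnor ball of a complex branch $\{f_i=0\}$, respecting orientations. Choosing resolutions of these branches gives a blow-up $X$ of $\CP^2$, in which the strict transform $\widetilde C$ is a smooth sphere.

\begin{definition}
Write $h=rm$, where $r\ge1$ is a power of $2$ and $m$ is odd. The \emph{defect} of $C$ is
\[e(C)=\sum_{\substack{0<a\le r\\a\text{ odd}}}\bigg(\sum_{i=1}^nN_{a/r}(K_i)-\frac{a^2m^2-1}8\bigg).\]
\end{definition}
For odd $h$, Lemma~\ref{lem:V0} gives $e(C)=\sum_iV_0(K_i)-\frac{h^2-1}8$.

\subsection{Curves of odd degree}
\begin{theorem}\label{thm:odd}
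If $C$ is a cuspidal sphere of odd degree with $n$ singular points, then $e(C)$ is even and $0\le e(C)\le\max(0,n-2)$.
\end{theorem}
\begin{proof}
Prolong one of the resolutions until $\widetilde C^2<0$. Let $G$ consist of $\widetilde C$ and of all exceptional curves other than the $n$ curves that meet $\widetilde C$. One component of $G$ is $\widetilde C$. The others are connected subgraphs of graphs obtained by blowing up a smooth point. Hence all components are rational.

Let $w$ consist of $\widetilde C$ and the curves $E_v$ with $f_v\not\equiv k_v\bmod2$. By \eqref{eq:parity}, $w\subset G$. As $[\widetilde C]=hH-\sum f_vE_v$, the class of $w$ is $hH$ plus the sum of the classes $\xi(-1)$ of the $n$ resolutions. It is congruent to $H+\sum k_vE_v$ modulo $2$, so it is characteristic. Theorem~\ref{thm:resolution} gives
\[w^2-\sigma(X)=h^2-1-8\sum_iN_{-1}(K_i)=-8e(C).\]
By Proposition~\ref{prop:closed} the complement $Z$ of $G$ has $\ind(Z)=-e(C)/2$, and this is an integer. Counting the spheres of $G$ shows that $b^+(Z)=1$ and $b^-(Z)=n-1$. Theorem~\ref{thm:108}(a) for $Z$ excludes $e(C)<0$. For $-Z$ it shows that $e(C)>0$ implies $n-1\ge e(C)+1$.
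\end{proof}

\begin{theorem}\label{thm:additive}
For a rational cuspidal curve of odd degree $h$ we have $\sum_iV_0(K_i)=V_0(K_1\#\ldots\#K_n)=\frac{h^2-1}8$, except for the quintic with four cusps, whose defect is $2$.
\end{theorem}
\begin{proof}
By \cite[Theorem 1.1]{KP} every other curve has $n\le3$. Its defect is even and lies in $[0,1]$, so it vanishes, and \eqref{eq:BL} completes the claim. The quintic has links $T(2,7)$ and three trefoils, so its defect is $(2+1+1+1)-3=2$.
\end{proof}

Following \cite{BH}, call an algebraic knot \emph{even} if $\delta\in S$ and \emph{odd} otherwise. Its \emph{stretch} is the largest $s$ such that $\delta,\ldots,\delta+s-1$ are all in $S$ or all outside $S$. For curves of odd degree it is shown in \cite{BH} that if $K_1$ is odd with stretch $s$, then $\sum_{i\ge2}\delta(K_i)\ge s$, and that $K_2$ is even when $n=2$. We get a statement about each of the other cusps separately.

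\begin{corollary}\label{cor:stretch}
Let $C$ be a rational cuspidal curve of odd degree other than the quintic with four cusps. Suppose $K_1$ is odd with stretch $s$. Then every $K_i$ with $i\ge2$ is even, has stretch at least $s$ and has genus greater than $s$.
\end{corollary}
\begin{proof}
Write $\delta_i=\delta(K_i)$. By \cite{BL}, $V_0(K_1\#\ldots\#K_n)$ is the minimum of $\sum_i\#S(K_i)\cap[0,x_i)$ over integers $x_i$ with $\sum x_i=\sum\delta_i$. By Theorem~\ref{thm:additive} the minimum is attained at $x_i=\delta_i$. Increase $x_1$ by $s$ and decrease $x_i$ by $s$. The first summand does not change, so $S(K_i)$ misses $[\delta_i-s,\delta_i)$. As $0\in S(K_i)$, we have $\delta_i>s$. By symmetry $\delta_i,\ldots,\delta_i+s-1\in S(K_i)$.
\end{proof}

\subsection{Curves of even degree}\label{sec:even}
Now let $r\ge2$. By duality $H_1(\CP^2\setminus C;\Z)=\Z_h$. Let $Y_0$ be the $r$--fold cyclic cover of $\CP^2\setminus\bigcup\operatorname{int}B_i$ branched along $C$, and let $\tau$ be the deck transformation of order $2$. As $r$ is a power of $2$, the components of $\partial Y_0$ are $\F$--homology spheres.

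We close $Y_0$ up in two ways. Replacing each $C\cap B_i$ by a Milnor fiber gives a smooth surface of degree $h$. Its branched cover $\widehat Y$ is the union of $Y_0$ and the Milnor fibers of the singularities $z^r=f_i$. Alternatively, we extend $Y_0$ to a cover $Y'\to X$ by normalizing $z^r=f_i$. The singular points of $Y'$ are cyclic quotient singularities over double points of the total transform of $C$. Let $Y$ be the minimal resolution of $Y'$, and let $\Gamma$ be the graph of the curves in $Y$ that lie over the cusps. The boundary of this plumbing consists of $\F$--homology spheres, so $\Gamma$ is a forest of spheres with odd determinant. Hence exactly one subset $w\subset\Gamma$ is characteristic for the intersection form of $\Gamma$.

\begin{proposition}\label{prop:cover}
We have $H_1(Y;\F)=0$, the class $w$ is characteristic in $Y$, and $\ba^+(Y_0)+\ba^-(Y_0)=r/2$.
\end{proposition}
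\begin{proof}
A finite $2$--group with cyclic abelianization is cyclic. So no finite $2$--group quotient of $\Pi=\pi_1(\CP^2\setminus C)$ has order greater than $r$. Let $\Pi'$ be the kernel of $\Pi\to\Z_r$. The quotient of $\Pi$ by the kernel of $\Pi'\to H_1(\Pi';\F)$ has order $r\cdot\#H_1(\Pi';\F)$. Therefore $H_1(\Pi';\F)=0$, and so $H_1(Y_0;\F)=H_1(Y;\F)=0$.

The manifold $\widehat Y$ is the transverse zero set of a smooth section of $\OO(h)$ on the total space of $\OO(m)$. Hence $w_2(\widehat Y)=(3+m-h)H=0$, and $Y_0$ is spin. Since $H_2(Y;\F)$ is the orthogonal sum of $H_2(Y_0;\F)$ and $H_2(\Gamma;\F)$, the class $w$ is characteristic.

For $r'=r$ and $r'=r/2$, the $r'$--fold cover of $\CP^2$ branched along $C$ is a rational homology manifold with $b_1=0$. Its Euler characteristic is $r'\chi(\CP^2\setminus C)+\chi(C)=r'+2$, so it has $b_2=r'$. Thus $H_2(Y_0;\R)$ has dimension $r$, and its $\tau$--invariant part has dimension $r/2$.
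\end{proof}

The main technical result is the following. Its proof occupies Section~\ref{sec:proofcover}.

\begin{theorem}\label{thm:cover}
After blowing up some fixed points of $\tau$ on $\Gamma$, and enlarging $\Gamma$ accordingly, there is a $\tau$--invariant subgraph $G\subset\Gamma$ such that:
\begin{itemize}
\item[(a)] $w^2-\sigma(Y)=-16e(C)$;
\item[(b)] $G$ contains $w$ and every sphere $F$ of $\Gamma$ with $\tau F\ne F$, and its components are rational;
\item[(c)] $\tau$ has no isolated fixed points, and every $\tau$--invariant component of $G$ meets a pointwise fixed surface that is not in $G$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:even}
If $C$ is a cuspidal sphere of even degree, then
\[-\max(0,\ba^+(Y_0)-1)\le e(C)\le\max(0,\ba^-(Y_0)-1).\]
In particular $|e(C)|\le r/2-1$, and $e(C)=0$ if $h\equiv2\bmod4$.
\end{theorem}
\begin{proof}
The proof of Proposition~\ref{prop:cover} is unaffected by the blow-ups. Let $Z$ be the complement of an invariant regular neighborhood of $G$. By Proposition~\ref{prop:closed} and (a), $\ind(Z)=-e(C)$. The spin structure is $\tau$--invariant because $w$ is. By (c), Theorem~\ref{thm:108}(b) applies to $Z$ and to $-Z$. The $(-1)$--eigenspace of $H_2(\Gamma;\R)$ is spanned by the classes $F-\tau F$, so by (b) it lies in $H_2(G;\R)$. Hence $\ba^\pm(Z)=\ba^\pm(Y_0)$, which gives the two inequalities. The last sentence follows from Proposition~\ref{prop:cover}.
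\end{proof}

\section{Examples and discussion}\label{sec:examples}
As in \cite{BH}, we compare our results with two other topological criteria. The first is the semigroup distribution property. By \cite{BodN} it holds for any configuration with the same multiplicities as an existing curve, and so does the genus formula. The second is the set of inequalities $SS_l$ of \cite{FLMN}: for $0<l<h$, at most $\binom{l-1}2$ spectral numbers of the cusps are smaller than $l/h$. For $T(p,q)$, the spectral numbers below $1$ are the numbers $i/p+j/q<1$ with $i,j\ge1$. We make no comparison with algebraic methods, which do not apply to cuspidal spheres.

\subsection{Some existing curves}
The counterexample to additivity in even degree given in \cite{BH} is a sextic. Its links are the trefoil and the $(2,15)$--cable of the trefoil. The values of $N_{1/2}$ are $0$ and $N_{1/2}(T(2,15))+N_1(T(2,3))=1$. Their sum is $(36-4)/32$, as Theorem~\ref{thm:even} requires.

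The trefoil has $N_{1/4}=N_{3/4}=0$, so the quartic with three cusps has defect $-1$. Thus Theorem~\ref{thm:even} is sharp for $r=4$. The quintic with four cusps shows that Theorem~\ref{thm:odd} is sharp for $n=4$.

\subsection{Degree $9$ curves}
The links $T(5,9)$, $T(4,5)$, $T(4,5)$ have multiplicities $5,4,4,4$, like the curve $x^4z^5=y^9$. For $l=3,\ldots,8$ there are $1,2,6,10,15,20$ spectral numbers below $l/9$, and there are none for $l\le2$. So $SS_l$ holds. The values of $V_0$ are $6,3,3$ and the defect is $2$, which Theorem~\ref{thm:odd} forbids. All three knots have stretch $2$, so the stretch inequality of \cite{BH} is satisfied.

\subsection{Degree $10$ curves}
There is a rational cuspidal curve of degree $10$ with the single link $T(4,25)$; see \cite{FLMN}. Any collection of links $T(4,4a_i+1)$ with $\sum a_i=6$ has the same multiplicities. We have $N_{1/2}(T(4,4a+1))=\lceil a/2\rceil$, and by Theorem~\ref{thm:even} these numbers must add up to $3$. So all the $a_i$ are even. In particular the pair $T(4,21)$, $T(4,5)$ is excluded. For $l=3,\ldots,9$ this pair has $1,3,6,10,15,21,28$ spectral numbers below $l/10$, and it has none for $l\le2$. So it satisfies $SS_l$.

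\subsection{An infinite family in even degree}
Let $h=2p\ge6$ and consider the links
\[T(p,2p+1),\qquad T(p,p+1),\qquad T(p,p-1).\]
They have the same multiplicities as the curve of degree $h$ with the single link $T(p,4p-1)$; see \cite{FLMN}. Fix $l$ and $i\ge1$ with $v=l-2i>0$. The condition $i/p+j/q<l/h$ reads $j<qv/2p$. It has $v$ positive solutions for $q=2p+1$, and at most $v-1$ for $q=p+1$ and $q=p-1$ together. Since $\sum_i(2v-1)=\binom{l-1}2$, the inequalities $SS_l$ hold.

To find the defect take $l=am$ and $i$ odd. Then $v$ runs over the integers in $(0,l)$ congruent to $l+2$ modulo $4$. Their sum is $(l^2-1)/8$, and none equals $p$. For the three knots together there are $v+1$ odd solutions $j$ if
\[v<p\text{ and }v\equiv3\bmod4,\qquad\text{or}\qquad v>p\text{ and }v\equiv1\bmod4,\]
and there are $v$ otherwise. So the defect is the number of pairs $(a,v)$ satisfying this condition.

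For $h\equiv2\bmod8$ the defect is $(h-2)/8$, so all these degrees are excluded. For $h=20$ the pairs are $(1,3)$ and $(3,13)$, so this degree is excluded too. For any $r\ge4$ one of $m$ and $3m$ is $1$ modulo $4$. The defect is therefore at least $(m-3)/4$, and all sufficiently large $m$ are excluded.

\section{Proof of Theorem~\ref{thm:108}}\label{sec:proof108}
\subsection*{Step 1. A Borsuk--Ulam lemma}
For representation spheres the next lemma is known; see \cite{Sto}. The character argument is the one used in \cite{Fur,Bry}.

\begin{lemma}\label{lem:BU}
Let $a,b,c\ge0$ and $k\ge1$ be integers. Let $Q$ be a finite pointed $\Z_4$--complex which is an $\F$--homology sphere of dimension $a+2c+2k$, and in which the fixed set of $j^2$ is equivalent to $(\Rt^a)^+$. Suppose a $\Z_4$--map $Q\to(\Rt^{a+b}\oplus\C^c)^+$ is a homotopy equivalence on the fixed sets of $j$. Then $b\ge k+1$.
\end{lemma}
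\begin{proof}
Set $V=\R^2\oplus\Rt^a\oplus\C^{c+k}$ and $V'=\R^2\oplus\Rt^{a+b}\oplus\C^c$. The space $\Sigma^2Q$ is simply connected, so its homotopy groups below dimension $\dim V$ are finite of odd order. The sphere $V^+$ is built from the fixed set of $j^2$ by attaching free cells of dimension at most $\dim V$ along suspended maps. Start with the equivalence between the fixed sets of $j^2$ in $V^+$ and in $\Sigma^2Q$, and extend it cell by cell. Each obstruction has odd order, and it vanishes after precomposing with a map of that degree in a suspension coordinate. Composing with the given map, we obtain a $\Z_4$--map $\phi\colon V^+\to V'^+$ of odd degree $u$ on the fixed sets of $j$.

Suppose $b\le k$. By suspending we make $a$ even. By enlarging $V'$ we replace $b$ by the even number $b'\in\{k,k+1\}$. Now $V$ and $V'$ are complex representations, and $\phi$ has a $K$--theoretic degree $\gamma$ in the representation ring of $\Z_4$. Tom Dieck's formula \cite[II.5]{tD} states that $\gamma(g)$ is the degree of $\phi$ on the fixed sets of $g$, multiplied by $\det(1-g|V'_g)/\det(1-g|V_g)$. Here $V_g$ and $V'_g$ are the complements of the fixed subspaces, and the degree is $0$ if the fixed subspaces have different dimensions.

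As $b'>0$, we get $\gamma(j^2)=0$. Also $\gamma(1)=0$: either $\dim V\ne\dim V'$, or $k=1$ and $b'>b$, in which case $\phi$ is not onto. Write $\gamma=\sum_{i=0}^3\gamma_i\C^{\otimes i}$. Then $\gamma_0+\gamma_2=\gamma_1+\gamma_3=0$, so $|\gamma(j)|^2=4\gamma_0^2+4\gamma_1^2$. But the formula gives $|\gamma(j)|^2=u^22^{b'-k}$, which is not divisible by $4$.
\end{proof}

\subsection*{Step 2. Connected boundary}
Suppose $\partial Z=-M$ is connected. Remove a ball, centered at a fixed point in case (b), to get a cobordism from $M$ to $S^3$. By (F1), the source of the map in (F2) is an $\F$--homology sphere of dimension
\[a+s+4c+4\nu+d(M)=a+s+4c'+4\ind(Z).\]
Lemma~\ref{lem:BU} with $k=2\ind(Z)$ gives (a). By Lemma~\ref{lem:smith}, the source of the map in (F3) is an $\F$--homology sphere of dimension $a+s'+2c'+2\ind(Z)$. Lemma~\ref{lem:BU} with $k=\ind(Z)$ gives (b).

\subsection*{Step 3. Drilling out arcs}
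Connected sums of L--spaces are L--spaces, and $d$ is additive. So it suffices to replace the boundary by the connected sum of its components, keeping $b_1$, the rational intersection form and the action on it. In case (a) we remove a ball and drill out arcs joining the new sphere to all other boundary components.

In case (b) we remove an invariant ball around an interior fixed point. For each pair of components exchanged by $\tau$, we drill out a generic arc joining one of them to the new sphere, together with its image. Now every boundary component is invariant and contains a fixed point.

\subsection*{Step 4. Joining invariant components}
Choose fixed points on two boundary components. Attach a $1$--handle $[0,1]\times D^3$ at these points, with $\tau$ acting on $D^3$ by a half-turn. The two lifts of a half-turn are conjugate in $\mathrm{Spin}(3)$. So we can choose the attaching maps in such a way that the spin structure and the lift of $\tau$ both extend over the handle. The new manifold has $b_1=1$.

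Take a generic path from a point $x$ to $\tau x$ that avoids the fixed set and crosses the handle once. Together with its image it forms an embedded circle that crosses the handle twice in the same direction. This circle generates $H_1(\,\cdot\,;\Q)$. It has a neighborhood $S^1\times D^3$ on which $\tau(\zeta,y)=(-\zeta,y)$.

Of the two spin structures on $S^1\times D^3$, consider the one whose restriction to $S^1\times S^2$ does not extend over $D^2\times S^2$. The rotation of $S^1$ lifts to a circle action on it, so $\tau$ lifts with order $2$. Since $\tau$ is odd, our spin structure is the other one. Replacing $S^1\times D^3$ by $D^2\times S^2$ therefore gives a spin manifold with an odd involution. The surgery kills $b_1$ and does not change $H_2(\,\cdot\,;\Q)$, its intersection form or the action on it. We repeat this until the boundary is connected. \qed

\section{Proof of Theorem~\ref{thm:resolution}}\label{sec:proofres}
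The function $\xi(t)$ is continuous from the right. By Lemma~\ref{lem:dyadic} it is therefore enough to prove that $n_t(\pi)=N_t(K)$ for irrational $t\in(-1,1)$. In this section $t$ is always irrational.

Set $\mathbf f=\sum f_vE_v$ and write $\xi(t)=t\mathbf f+\theta(t)$. The coefficients of $\theta(t)$ lie in $(-1,1)$, and they are odd functions of $t$ with period $2$. In particular $n_{-t}=n_t$. The total transforms of the exceptional curves form an orthogonal basis of classes of square $-1$. In this basis $\xi(t)$ has coordinates $c_v=\xi_v-\sum_u\xi_u$, where $E_u$ runs over the exceptional curves through the center of the blow-up that creates $E_v$. Hence
\begin{equation}\label{eq:cv}
n_t(\pi)=\sum_v\frac{c_v^2-1}8.
\end{equation}

\subsection*{Step 1. Independence of the resolution}
Let $|t|<1$. Prolonging $\pi$ by one blow-up adds a curve with $f_v=f_E+1$ and $k_v=k_E+1$. Then $c_v$ is odd and $|c_v|<2+|t|$, so $c_v=\pm1$ and \eqref{eq:cv} does not change. For a smooth branch the first blow-up also has $c_v=\pm1$, so $n_t=0$.

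\subsection*{Step 2. Torus knots}
We use the following form of Kawamata--Viehweg vanishing. Let $\pi$ be a proper birational morphism from a smooth surface with canonical divisor $\mathcal K$, and let $L$ be a divisor. Suppose $L-\mathcal K$ is numerically equivalent over the base to $\Delta+A$, where $A$ is $\pi$--nef and $\Delta$ has normal crossings and coefficients in $[0,1)$. Then $R^1\pi_*\OO(L)=0$.

Let $f=x^p-y^q$ and $0<t<1$. The minimal resolution is toric. If $x$ and $y$ have orders $\alpha_v$ and $\beta_v$ along $E_v$, then $k_v+1=\alpha_v+\beta_v$ and $f_v=\min(p\alpha_v,q\beta_v)$. Write $\xi(t)=\mathcal K+2L$, with $\mathcal K=\sum k_vE_v$. Let $D$ be the reduced total transform of the two axes. Over the base we have $\mathcal K\equiv-D$, so
\[-L-\mathcal K\equiv\tfrac12(D-\theta(t))-\tfrac t2\mathbf f.\]
As $-\mathbf f$ is $\pi$--nef, $R^1\pi_*\OO(-L)=0$. By Riemann--Roch the ideal $\pi_*\OO(-L)$ has colength $-\frac12L\cdot(L+\mathcal K)=n_t(\pi)$.

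This ideal is monomial. For odd positive $i,j$, it contains $x^{(i-1)/2}y^{(j-1)/2}$ if and only if $\alpha_vi+\beta_vj>tf_v$ for all $v$. The last curve has $(\alpha_v,\beta_v)=(q,p)$, and its condition reads $i/p+j/q>t$. This implies all the other conditions, because $\alpha_vi+\beta_vj\ge f_v(i/p+j/q)$. So the colength is $N_t(T(p,q))$.

\subsection*{Step 3. Periodicity}
Suppose the claim holds for a knot $J$. Let $\pi'$ be a resolution of a branch with link $J$, and put $\ell=f_E$. Let $\pi_0$ consist of $\ell$ blow-ups of a smooth branch. We show that for all irrational $t\in\R$,
\begin{equation}\label{eq:periodic}
n_t(\pi')-n_t(\pi_0)=N_t(J).
\end{equation}
In both resolutions $\mathbf f\cdot E=-1$, and $\mathbf f$ is orthogonal to the other curves. Therefore
\[-\xi(t)^2=t^2\ell+2t\,\theta_E(t)-\theta(t)^2.\]
By \eqref{eq:parity} the coefficient $\theta_E(t)$ is the same for $\pi'$ and $\pi_0$. So the first two terms cancel in the difference, and the left side of \eqref{eq:periodic} has period $2$. On $(-1,1)$ it equals $N_t(J)$ by assumption and Step~1.

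\subsection*{Step 4. Cables}
Let $K=J_{p,q}$ and $\ell=\lfloor q/p\rfloor$. We recall the shape of the minimal resolution of $K$; see \cite{EN,Wa}. It begins with a resolution $\pi'$ as in Step~3, on whose curves the orders $f_v$ for $K$ are $p$ times those for $J$. At that stage the strict transform meets only $E$, and the pair is equisingular to $y^p=x^{q-p\ell}$ with $E=\{x=0\}$. The same description holds for $T(p,q)$, with $\pi_0$ in place of $\pi'$.

In both cases $f_E=p\ell$ and $k_E\equiv\ell\bmod2$. So the remaining blow-ups contribute the same terms to \eqref{eq:cv}. The initial blow-ups contribute $n_{pt}(\pi')$ and $n_{pt}(\pi_0)$ respectively. By Step~2 and \eqref{eq:periodic}, the value of $n_t$ for $K$ is $N_t(T(p,q))+N_{pt}(J)$ when $|t|<1$. The theorem follows by induction. \qed

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:proofcover}
We keep the notation of Section~\ref{sec:even}. Let $R\subset Y$ be the ramification surface over $\widetilde C$.

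\subsection*{Step 1. Describing $w$ by a $2$--form}
Over the ball $B_i$ consider $\omega=dx\wedge dy/z$, where $z^r=f_i$. Its divisor is supported on $\Gamma\cup R$, and its order along $R$ is the even number $r-2$. Hence $w$ is the set of curves along which $\omega$ has odd order. As in Proposition~\ref{prop:closed}, these curves are disjoint. This description has two consequences.

First, no curve of $w$ is pointwise fixed by $\tau$. Near a general point of a fixed curve there are coordinates with $\tau(u_1,u_2)=(-u_1,u_2)$. Since $\tau^*\omega=-\omega$, the coefficient of $du_1\wedge du_2$ in $\omega$ is even in $u_1$.

Second, blowing up a point of $\Gamma$ changes neither $w^2-\sigma(Y)$ nor the membership of the old curves in $w$. Indeed, the new curve belongs to $w$ exactly when the center does not lie on $w$. In both cases $w^2$ and $\sigma(Y)$ drop by $1$.

\subsection*{Step 2. Reducing (a) to an algebraic curve}
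Let $\mathcal A$ be the set of odd integers $a$ with $|a|<r$. Hirzebruch's formula for the signature of a branched cover gives
\[-\sigma(\widehat Y)=\frac{(r^2-1)h^2}{3r}-r=\sum_{a\in\mathcal A}(a^2m^2-1).\]
The manifolds $Y$ and $\widehat Y$ differ only over the balls $B_i$. By additivity of the signature,
\begin{equation}\label{eq:local}
w^2-\sigma(Y)=\sum_{a\in\mathcal A}(a^2m^2-1)+\sum_i\lambda_i,
\end{equation}
where $\lambda_i$ depends only on $r$ and on the resolved germ $f_i$. As $N_t$ is even in $t$, part (a) follows once we show that $\lambda_i=-8\sum_{a\in\mathcal A}N_{a/r}(K_i)$.

Formula \eqref{eq:local} does not use the genus of $C$. By finite determinacy and Bertini's theorem, each germ is the only singularity of some irreducible algebraic curve of degree $rm$, for $m$ odd and large. We may therefore compute $\lambda_i$ on such a curve.

\subsection*{Step 3. Applying Riemann--Roch}
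In this step $C$ is such a curve, with link $K$. Choose a line at infinity transverse to $C$, and let $f$ be an affine equation of $C$. Now $\omega=dx\wedge dy/z$, with $z^r=f$, is a rational form on the projective surface $Y$. Over the line at infinity it has the even order $m-3$. So $L=\frac12(\dv\omega-w)$ is an integral divisor. Its local sections are the functions $g$ for which $g^2\omega$ is holomorphic. Riemann--Roch and the equality $\sigma(Y)=\mathcal K_Y^2-8\chi(\OO_Y)$ give
\[8\chi(Y,\OO(L))=w^2-\sigma(Y).\]

Let $\rho\colon Y\to X$ be the projection and let $D$ be the reduced divisor $\Gamma\cup R$. A curve contracted by $Y\to Y'$ is rational and has two neighbors in $D$, so it is orthogonal to $\mathcal K_Y+D$. Hence $L-\mathcal K_Y\equiv\frac12(D-w)$ over $Y'$. The vanishing theorem of Section~\ref{sec:proofres} and the finiteness of $Y'\to X$ give $R^1\rho_*\OO(L)=0$.

The sheaf $\rho_*\OO(L)$ splits into eigensheaves of the deck group, indexed by $a\in\mathcal A$. Their sections have the form $g=\varphi z^{(1-a)/2}$ with $\varphi$ a rational function on $X$, and then $g^2\omega=\varphi^2z^{-a}dx\wedge dy$. For a prime divisor $E\subset X$ put
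\[\eta_E=2\ord_E\varphi+\ord_E(dx\wedge dy)+1-\frac ar\ord_Ef.\]
Along a curve over $E$ with ramification index $\epsilon$, the form $g^2\omega$ has order $\epsilon\eta_E-1$. So it is holomorphic there if and only if $\eta_E>0$.

The curves contracted by $\rho$ impose no further conditions. Indeed, suppose $\eta_E>0$ for all $E$ through a double point $E_1\cap E_2=\{u_1=u_2=0\}$. Then $g^2\omega$ is a holomorphic multiple of $u_1^{\eta_{E_1}}u_2^{\eta_{E_2}}\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}$. Along a contracted curve the monomial vanishes and the logarithmic form has a simple pole.

For $E=\widetilde C$, and for any other divisor that is neither exceptional nor at infinity, the condition $\eta_E>0$ means $\ord_E\varphi\ge0$. For the line at infinity it means $\ord_E\varphi\ge(3-am)/2$. For $E_v$ it means $2\ord_{E_v}\varphi+k_v\ge\xi_v(a/r)$. So the eigensheaf is $\OO(L_a)$, where $2L_a-\mathcal K_X=amH-\xi(a/r)$. Riemann--Roch on $X$ and Theorem~\ref{thm:resolution} give
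\[8\chi(X,\OO(L_a))=(2L_a-\mathcal K_X)^2-\sigma(X)=a^2m^2-1-8N_{a/r}(K).\]
Summing over $a$ and comparing with \eqref{eq:local} gives the required value of $\lambda_i$. This proves (a). By Step~1 it remains true after blow-ups.

\subsection*{Step 4. The curves moved by $\tau$}
We return to the cuspidal sphere $C$. Call a curve $F$ of $\Gamma$ \emph{moving} if $\tau F\ne F$, and \emph{invariant} otherwise. Each tree of $\Gamma$ contains an invariant curve, namely the one that meets $R$. The path between two invariant vertices consists of invariant vertices, so the invariant curves of each tree form a subtree.

Let $T$ be a component of the subgraph of moving curves. It is joined by a single edge to an invariant curve $F$. If $\tau T=T$, then the endpoint of this edge in $T$ would be invariant. So $\tau T\ne T$. As $r$ is a power of $2$, every non-trivial subgroup of the deck group contains $\tau$. Therefore the $r$ translates of $T$ are distinct components, and so they are disjoint.

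Next we check that $\rho\colon Y\to X$ is an unbranched cover near $T$. A point of $Y'$ with non-trivial stabilizer is fixed by $\tau$. The curves of $\Gamma$ that pass through it or are contracted to it are invariant. This is clear over a smooth point of the total transform of $C$. Over a double point it holds because $Y'$ is locally toric and the stabilizer acts through the torus. So the image of $T$ in $Y'$ avoids such points, and $Y'$ is smooth and unbranched along it.

It follows that $\rho$ maps $T$ isomorphically, with its self-intersections, onto a subtree of the exceptional divisor of $X$. The exceptional curve $\rho(F)$ is attached to this subtree as $F$ is attached to $T$. Thus $T\cup F$, with a suitable weight on $F$, is a connected subgraph of a graph obtained by blowing up a smooth point. In particular it is rational for that weight, and $T$ is rational.

\subsection*{Step 5. Constructing $G$}
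Every invariant sphere contains a fixed point of $\tau$. Blowing up a fixed point does not affect the moving curves, and it creates an invariant curve with no moving neighbor. By such blow-ups we make the self-intersection of each invariant curve of $w$ that has a moving neighbor as negative as Lemma~\ref{lem:glue} requires. Then we blow up all isolated fixed points, which replaces each of them by a fixed curve. These points lie on $\Gamma$, because the fixed set in $Y_0$ is contained in $R$.

Let $G$ consist of $w$ and all moving curves. A path in $G$ between two invariant curves would lie in $w$, whose curves are disjoint. So each component of $G$ contains at most one invariant curve. A component with no invariant curve is one of the trees $T$; it is rational and not $\tau$--invariant. Any other component consists of an invariant curve $F\in w$ and the trees $T$ attached to it, if there are any. It is rational by Step~4 and Lemma~\ref{lem:glue}. This proves (b).

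Finally, by Step~1 such a curve $F$ is not pointwise fixed. A fixed point on $F$ is not isolated, so it lies on a pointwise fixed surface different from $F$. This surface is $R$ or an invariant neighbor of $F$, and neither belongs to $G$. This proves (c). \qed

\end{document}
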